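\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,booktabs,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\title[The Dujella--Peral curves by $5$-descent]{The Dujella--Peral curves with torsion $\Z/5\Z$: ranks four and five by $5$-descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dujella and Peral found two elliptic curves over $\Q(k)$ with torsion $\Z/5\Z$ and rank exactly $4$, and derived from the
second one infinitely many curves over $\Q$ with this torsion and rank at least $5$. Their upper bounds rest on the
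\'etale cohomology of eight elliptic surfaces and on machine point counts over fields with up to $31^4$ elements. We prove
the same theorems by an argument that can be checked by hand. Both families are parametrised by a circle, and a descent by
$5$-isogeny, split according to the symmetries of the circle, reduces the upper bounds to eight fifth-power tests modulo
primes up to $41$. The descent also shows that their family over a curve of genus one has rank exactly $5$, which they left
open.
\end{abstract}

\maketitle

\section{Results}

All curves in this note are obtained by substituting for $t$ in
\[
E_t:\ y^2+(1-t)\,xy-t\,y=x^3-t\,x^2 .
\]
The discriminant is $t^5(t^2-11t-1)$. The point $P=(0,0)$ has order $5$, and $x(\pm P)=0$, $x(\pm2P)=t$. In the coordinate
$Y=2y+(1-t)x-t$, negation is $Y\mapsto-Y$ and the equation reads
\[
Y^2=\mathscr D_t(x)=\bigl((1-t)x-t\bigr)^2+4x^2(x-t).
\]
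Eroshkin had reached rank $4$ for this torsion group, both for infinite families over $\Q$ and over a rational function
field (see \cite{DP}). The next four statements are due to Dujella and Peral \cite{DP}. Our purpose is to simplify their
proof.

\begin{theorem}[First family]\label{thm:A}
For
\[
u=-\frac{20\,(k^2+1)^2}{(2k^2+5k-2)(5k^2-8k-5)},\qquad t=\frac{u^2-4}{3(u^2-1)}
\]
one has $E_t(\Q(k))\cong\Z/5\Z\times\Z^4$, and there are four independent points with $x$-coordinates
\[
\begin{aligned}
x_1&=-\frac{t}{3t-1}, & x_2&=-\frac{5153632t^3-3843928t^2+1025729t-1024}{1025^2\,(3t-1)},\\[1ex]
x_3&=\frac{u^2-4}{9(u-1)^2}, & x_4&=\frac{u^2-4}{9(u+1)^2}.
\end{aligned}
\]
\end{theorem}

\begin{theorem}[Second family]\label{thm:B}
For
\[
u=\frac{3k^4+16k^3-18k^2-16k+3}{3(k^2+1)^2},\qquad t=\frac{5-9u^2}{90(u^2-1)}
\]
one has $E_t(\Q(k))\cong\Z/5\Z\times\Z^4$, and there are four independent points with $x$-coordinates
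\[
\begin{aligned}
x_1&=-\frac{8t+1}{20(10t+1)}, & x_2&=\frac{t(27t+4)}{4(8t+1)},\\[1ex]
x_3&=\frac{P_9(u)}{21600\,(u-1)(3u-5)^2(3u+5)(3u^2+4u+5)^2}, & x_4&=x_3(-u),
\end{aligned}
\]
where
\[
\begin{aligned}
P_9(u)={}&19683u^9-715149u^8-323676u^7+4481892u^6+6257250u^5\\
&-9618750u^4-7357500u^3+9562500u^2-10078125u+6171875 .
\end{aligned}
\]
\end{theorem}

\begin{theorem}[Rank five over an elliptic curve]\label{thm:C}
The curve
\[
C':\ w^2=-5\,(3k^4+116k^3-218k^2-116k+3)
\]
has genus one and passes through $(-23,1850)$. Its Jacobian $y^2=x^3+x^2-73x+183$ has conductor $20800$ and rank $2$. With
$t$ as in Theorem~\ref{thm:B}, the group $E_t(\Q(C'))$ has torsion $\Z/5\Z$ and contains five independent points: those of
Theorem~\ref{thm:B}, and one with
\[
x_5=-\frac{(s^2-3s-9)\,P_7(s)}{3(s-6)^2(s+3)^2(s+6)(2s+3)^2(s^2+2s-39)},\qquad s=\frac{6(k^2+k-1)}{k^2-4k-1},
\]
where $P_7(s)=2s^7+21s^6-54s^5-1161s^4-1701s^3+15552s^2+45198s+30618$.
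\end{theorem}

\begin{corollary}\label{cor:C}
The elliptic curves over $\Q$ with torsion group $\Z/5\Z$ and rank at least $5$ have infinitely many $j$-invariants. In the
notation of \cite{DP}, $C(\Z/5\Z)\ge5$.
\end{corollary}

We bound the ranks with the isogeny whose kernel is $\langle P\rangle$, as Fisher \cite{F} did over $\Q$. Over $\Q(k)$ the
relevant Selmer classes are products of factors of the numerator and denominator of $t$, and they must be fifth powers
where $t^2-11t-1$ vanishes. A few congruences then give sharp bounds. The same argument proves the following statement,
which is predicted in \cite{DP} and is not needed for the results above.

\begin{theorem}\label{thm:D}
In Theorem~\ref{thm:C}, the rank of $E_t(\Q(C'))$ is exactly $5$.
\end{theorem}

\section{Lower bounds}\label{sec:lower}

Let $F$ be the function field of a smooth projective geometrically connected curve over $\Q$, let $t\in F$ be
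non-constant, and write $E=E_t$. The group $E(F)$ is finitely generated by the Lang--N\'eron theorem. Call a place of $F$ a
\emph{cusp} if it is a zero or pole of $t$, and a \emph{node} if it is a zero of $t^2-11t-1$. At all other places $E$ has
good reduction.

At a cusp the equation reduces to $y^2\pm xy=x^3$, after dividing $x,y$ by $t^2,t^3$ at a pole. So the reduction is split
multiplicative and $P$ reduces to the singular point. At a node the reduction is multiplicative and $P$ reduces to a smooth
point. We use Tate's uniformisation \cite[Ch.~V]{ATAEC}: over a completion at which the reduction is split multiplicative,
$E=\Gm/q^{\Z}$, where $\ord q$ is the order of the minimal discriminant, and the units correspond to the points with smooth
reduction.

\begin{lemma}\label{lem:tors}
If $3\nmid[F:\Q(t)]$ and $t$ has a simple zero or pole at a rational point, then $E(F)_{\rm tors}=\langle P\rangle$.
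\end{lemma}

\begin{proof}
At that point $E(F)$ embeds in $\Q((\varpi))^\times/q^\Z$ with $\ord q=5$. The torsion of this group has order dividing
$10$, since the only roots of unity in $\Q((\varpi))$ are $\pm1$. As a quadratic in $t$,
\[
\mathscr D_t(x)=(x+1)^2t^2-2x(3x+1)\,t+x^2(4x+1)
\]
has coprime coefficients and discriminant $-16x^5$, so it is irreducible in $\Q[x,t]$. As a cubic in $x$ it is therefore
irreducible over $\Q(t)$ and has no root in $F$. Thus $E(F)[2]=0$.
\end{proof}

In both families we regard $K=\Q(k)$ as the function field $\Q(a,b)$ of a circle $a^2+b^2=N$, and put
\[
n=ab,\qquad v=a^2-b^2,\qquad m=v/n,\qquad\text{so that}\quad v^2+4n^2=N^2 .
\]
The parametrisations, and the resulting expressions for $u$ and $t$, are as follows.
\[
\begin{array}{lccccc}
\toprule
& N & (k^2+1)\,a & (k^2+1)\,b & u & t\\
\midrule
\text{Theorem~\ref{thm:A}} & 41 & 5k^2-8k-5 & -2(2k^2+5k-2) & 40/n & \dfrac{4(n^2-400)}{3(n^2-1600)}\\[2.5ex]
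\text{Theorem~\ref{thm:B}} & 5 & 2(k^2+k-1) & k^2-4k-1 & v/3 & \dfrac{n^2-5}{10(4-n^2)}\\[1.5ex]
\bottomrule
\end{array}
\]
Hence $\Q(t)=\Q(n^2)$, and $K/\Q(t)$ is Galois. Its group $G$ consists of the eight signed permutations of $a,b$. The orbit
of $(4,5)$ gives eight zeros of $t$ in the first family, and the orbit of $(1,2)$ gives eight poles in the second. As $t$
has degree $8$, these are simple. Lemma~\ref{lem:tors} now gives $E(K)_{\rm tors}=\langle P\rangle$, so a point with
$x\ne0,t$ has infinite order.

For independence we argue as in \cite{DP}. Points of infinite order on which a group of automorphisms acts through distinct
characters are independent, because they lie in distinct eigenspaces of $E(K)\otimes\Q$.

\begin{proof}[Proof of rank $\ge4$ in Theorem~\ref{thm:A}]
Here
\[
u^2=\frac{3t-4}{3t-1},\qquad m^2=-\frac{9(1573t+36)}{1600(3t-1)},\qquad (a\mp b)^2=41\mp\frac{80}{u}.
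\]
Substitution shows that $Y_i^2=\mathscr D_t(x_i)$ for
\[
Y_1=\frac{2t^2u}{3t-1},\qquad Y_2=\frac{80\,m\,\Phi(t)}{3\cdot1025^3\,(3t-1)},\qquad Y_3=\frac{tu(u-2)(a-b)}{9(u-1)^2},
\]
where $\Phi(t)=271502704t^4-169959988t^3+15426651t^2-342512t-87296$. The fourth point is the image of the third under
$b\mapsto-b$. The group $\Gal(K/\Q(u))$ acts on the four points as it does on $1$, $a^2-b^2$, $a-b$ and $a+b$. These
characters are distinct.
\end{proof}

\begin{proof}[Proof of rank $\ge4$ in Theorem~\ref{thm:B}]
Here $n^2=5(8t+1)/(10t+1)$ and $m^2=(18t+1)/(8t+1)$, and the first two points are
\[
(x_1,Y_1)=\Bigl(-\frac{n^2}{100},\ \frac{v\,(n^4-21n^2+100)}{1000\,(4-n^2)}\Bigr),\qquad
(x_2,Y_2)=\Bigl(\frac{t\,(9-m^2)}{8},\ \frac{t^2m^3}{4}\Bigr).
\]
The third comes from a much smaller point over $\Q(a)$. We have $3u=2a^2-5$ and $t=-(a^4-5a^2+5)/c$, where
$c=10(a^2-1)(a^2-4)$. Put
\begin{gather*}
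f_1=a^2-5a+5,\qquad f_2=a^3+2a^2-10a+5,\\
f_3=a(a^2+a-5),\qquad f_4=(a^2-5)(a^2-a-1),\\
\xi=\frac{f_1f_2}{100(a-1)^2(a-2)},\qquad \lambda=\frac{f_1f_3}{10(a-1)f_2},\qquad \lambda'=-\frac{f_2f_4}{c\,f_1}.
\end{gather*}
Then $\lambda\lambda'=t-\xi$ and $\lambda+\lambda'=t-1+t/\xi$. These two identities say that $R=(\xi,\lambda\xi)$ lies on
$E$, in the coordinates $(x,y)$, and that $-R=(\xi,\lambda'\xi)$.

Let a bar denote $a\mapsto-a$, and put
\[
e=(a^2-5)(a^4-3a^2+5),\qquad d=(a+1)(a^2-4)f_1\bar f_1f_3+f_2\bar f_2\bar f_4 .
\]
Since $\xi-\bar\xi=ae/\bigl(5c(a^2-1)\bigr)$ and $\lambda-\bar\lambda'=d/(c\bar f_1f_2)$, the chord through $R$ and
$-\bar R$ meets $x=0$ at $y=\nu=f_1\bar f_2d/(200ace)$. Conjugation followed by negation preserves the chord, so
$\bar\nu=t-\nu$. The $x$-coordinates of its three points on $E$ have product $\nu(\nu-t)$, whence
\[
x(R-\bar R)=-\frac{\nu\bar\nu}{\xi\bar\xi}=-\frac{d\bar d}{400\,a^2(a^2-4)\,e^2}.
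\]
This equals $x_3$, because $P_9(u)=-512\,d\bar d$ with
\[
d=a^9+7a^8-14a^7-68a^6+65a^5+185a^4-200a^3-150a^2+375a+125 .
\]
Exchanging $a$ and $b$ in $R-\bar R$ gives the fourth point. The group $\Gal(K/\Q(u))$ of sign changes acts on the four
points as it does on $1$, $ab$, $a$ and $b$, so they are independent.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection*{The descent}
Let $S(F)$ be the group of classes in $F^\times/F^{\times5}$ that have order divisible by $5$ at every place other than the
cusps, and are fifth powers in the completion at every node. Let $\varepsilon(F)$ be the number of nodes whose residue field
contains $\mu_5$. All dimensions are over $\F_5$.

\begin{lemma}\label{lem:desc}
Suppose that $F$ has a rational cusp. Suppose also that the base curve is $\mathbb P^1$, or an elliptic curve whose
$\Q$-isogeny class has no rational point of order $5$. Then
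\[
\rank E(F)\le\dim S(F)+\varepsilon(F)-1 .
\]
\end{lemma}

\begin{proof}
Let $\varphi:E\to E'=E/\langle P\rangle$ be the quotient map. Its dual $\hat\varphi$ has kernel $\mu_5$. The Kummer
sequences give injections
\[
\alpha:E(F)/\hat\varphi E'(F)\to F^\times/F^{\times5},\qquad
\beta:E'(F)/\varphi E(F)\to\operatorname{Hom}\bigl(\Gal(\overline F/F),\Z/5\Z\bigr),
\]
whose images are unramified at the places of good reduction \cite[X.4]{AEC}. Since $\hat\varphi\varphi=5$ and $P\in E(F)$,
\[
\rank E(F)+1\le\dim E(F)/5E(F)\le\dim\operatorname{im}\alpha+\dim\operatorname{im}\beta .
\]

At a node, pass to an extension of the completion of degree at most $2$ over which $E=\Gm/q^\Z$. Then
$\langle P\rangle=\mu_5$, so $\hat\varphi$ is the natural map $\Gm/q^{5\Z}\to\Gm/q^\Z$, which is surjective on points. A
class in the image of $\alpha$ is thus a fifth power in the extension and, by taking the norm, in the completion. Hence
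$\operatorname{im}\alpha\subseteq S(F)$.

At a cusp, $\langle P\rangle$ is generated by a fifth root $q_1$ of $q$, so $\varphi$ is the natural map
$\Gm/q^\Z\to\Gm/q_1^\Z$, again surjective on points. The characters in the image of $\beta$ are thus locally trivial at the
cusps, and can ramify only at nodes. In residue characteristic $0$ inertia is procyclic, and a cyclic quintic extension can
ramify only if the residue field contains $\mu_5$. So the everywhere unramified characters have codimension at most
$\varepsilon(F)$ in $\operatorname{im}\beta$. A nontrivial one would define a connected unramified quintic cover of the base
with five rational points above the rational cusp. There is no such cover of $\mathbb P^1$. For an elliptic curve it would
be an isogeny whose kernel consists of five rational points, which we have excluded. Hence
$\dim\operatorname{im}\beta\le\varepsilon(F)$.
\end{proof}

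\subsection*{Decomposition of the Selmer group}
The group $G$ has order prime to $5$ and acts on $S=S(K)$. For $z\in\{n,v,m,a,b\}$, let $S_z$ consist of the classes that
are fixed by the elements of $G$ fixing $z$ and inverted by those sending $z$ to $-z$. The two eigenspaces of
$(a,b)\mapsto(-a,-b)$ are $S^G\oplus S_n\oplus S_v\oplus S_m$ and $S_a\oplus S_b$, and exchanging $a,b$ identifies $S_a$
with $S_b$.

Taking the norm to $\Q(t)$ shows that a class in $S^G$ comes from $\Q(t)$. Ramification indices in $K/\Q(t)$ are prime to
$5$, so the class has the form $\gamma t^i$ with $\gamma\in\Q^\times$. At a node, $t$ takes the value
$\bigl((1\pm\sqrt5)/2\bigr)^5$. Thus $\gamma$ is a fifth power in a field of degree dividing $16$, and hence in $\Q$.
Therefore
\begin{equation}\label{eq:dec}
\dim S\le1+\dim S_n+\dim S_v+\dim S_m+2\dim S_a .
\end{equation}

In the same way, taking the norm to $\Q(z)$ shows that a class in $S_z$ has the form
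\[
[g]=g(z)/g(-z),\qquad g\in\Q(z)^\times .
\]
Factor $g$ into irreducibles. Constants and even or odd factors contribute only a sign, which is a fifth power. Any other
factor $\pi$ occurs in $[g]$ with exponent divisible by $5$, unless it is a zero or pole of $t$. So $S_z$ lies in the span
of the classes $[\pi]$, one for each pair $\pi(z),\pi(-z)$ of non-proportional irreducible factors of the numerator or
denominator of $t\in\Q(z)$.

The condition at the nodes can be tested modulo a prime $\ell$. Let $z_0\in\overline\F_\ell$ be a simple zero of
$t(z)^2-11t(z)-1$. By Hensel's lemma it lifts to a zero in the unramified extension of $\Q_\ell$ with residue field
$\F_\ell(z_0)$. Residue degrees in $K/\Q(z)$ are prime to $5$, so a product of the $[\pi]$ that lies in $S$ has a fifth
power as its value at this zero. Reducing, we obtain:
\begin{equation}\label{eq:test}
\text{if a product of the $[\pi]$ lies in $S$, its value at $z_0$ is a fifth power in $\F_\ell(z_0)$.}
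\end{equation}

\subsection*{Data}
The table lists $t$ as a function of $z$, the factors $\pi$, a zero $z_0$, and the value at $z_0$ of $[\pi]$ for the first
$\pi$ in the row. Each zero is simple. Indeed $(2t-11)^2=125$ there, and $dt/dz$ is a unit times $z$ for $z=n,v,m$, and a
unit times $a(N-2a^2)$ for $z=a$.

{\small
\[
\begin{array}{@{}llllccccc@{}}
\toprule
& z & t & \pi & \ell & z_0 & t(z_0) & [\pi](z_0) & \dim S_z\\
\midrule
\text{Thm~\ref{thm:A}} & n & \dfrac{4(n^2-400)}{3(n^2-1600)} & 20+n,\ 40+n & 11 & 1 & 1 & 4 & \le1\\[2.5ex]
& v & \dfrac{4(v^2-81)}{3(v^2+4719)} & 9+v & 11 & 4 & 1 & 7 & 0\\[2.5ex]
& m & \dfrac{4(400m^2-81)}{3(1600m^2+4719)} & 9+20m & 11 & 4 & 1 & 2 & 0\\[2.5ex]
& a & \dfrac{4(a^2-25)(a^2-16)}{3(a^4-41a^2+1600)} & 5+a,\ 4+a, & 19 & \sqrt{-4} & 2 & \text{see below} & \le1\\
& & & 40+11a+a^2 & 29 & \sqrt{11} & 7 & &\\
\midrule
\text{Thm~\ref{thm:B}} & n & \dfrac{n^2-5}{10(4-n^2)} & 2+n & 41 & 15 & 14 & 5 & 0\\[2.5ex]
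& v & \dfrac{5-v^2}{10(v^2-9)} & 3+v & & & & & \le1\\[2.5ex]
& m & \dfrac{m^2-1}{2(9-4m^2)} & 1+m,\ 3+2m & 11 & 2 & -1 & 8 & \le1\\[2.5ex]
& a & -\dfrac{a^4-5a^2+5}{10(a^2-4)(a^2-1)} & 2+a,\ 1+a & 41 & 15 & -3 & 5 & \le1\\[1.5ex]
\bottomrule
\end{array}
\]
}

The nonzero fifth powers are $\pm1$ modulo $11$ and $\pm1,\pm3,\pm9,\pm14$ modulo $41$. So none of the six displayed values
is a fifth power, and by \eqref{eq:test} the corresponding $[\pi]$ is not in $S$. This gives the last column, except for
$S_a$ in Theorem~\ref{thm:A}.

In that row $z_0^\ell=-z_0$, so $[\pi](z_0)=\pi(z_0)^{1-\ell}$. This is a fifth power in $\F_{\ell^2}$ exactly when
$\pi(z_0)^{(\ell+1)/5}\in\F_\ell$. Now
\[
\begin{aligned}
\ell&=19,\quad z_0^2=-4: && (5+z_0)^4=3+2z_0,\\
\ell&=29,\quad z_0^2=11: && (5+z_0)^3=-z_0,\qquad (4+z_0)^3=22+z_0 .
\end{aligned}
\]
Modulo $29$, then, $[5+a]$ is a fifth power and $[4+a]$ is not, while modulo $19$ the class $[5+a]$ is not. If
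$[5+a]^i[4+a]^j\in S$, it follows first that $5\mid j$ and then that $5\mid i$. Hence $\dim S_a\le1$.

\begin{proof}[Proof of rank $\le4$ in Theorems~\ref{thm:A} and~\ref{thm:B}]
Let $\tau=(11+5\sqrt5)/2$ be the positive root of $t^2-11t-1$.

In Theorem~\ref{thm:A}, \eqref{eq:dec} gives $\dim S\le1+1+0+0+2=4$. At $t=\tau$ the number $n^2=1600(3\tau-1)/(3\tau-4)$
has norm $1600^2\cdot41/125$, and $v^2=1681-4n^2$ and $m^2$ are negative. None of the three is a square in $\Q(\sqrt5)$, so
the place $t^2-11t-1$ is inert in all three quadratic subextensions of $K/\Q(t)$. Its decomposition group lies in no maximal
subgroup of $G$, so $K$ has only one node. Thus $\varepsilon(K)\le1$.

In Theorem~\ref{thm:B}, \eqref{eq:dec} gives $\dim S\le1+0+1+1+2=5$. At $t=\tau$ we have $4<n^2<5$, so
$(a\pm b)^2=5\pm2n>0$ and all points above $\tau$ are real. The residue field of every node therefore has a real embedding.
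Thus $\varepsilon(K)=0$.

In both cases Lemma~\ref{lem:desc} gives $\rank E(K)\le4$, which completes the proof of both theorems.
\end{proof}

\section{Rank five: proof of Theorem~\ref{thm:C}}\label{sec:five}

\subsection*{The fifth point}
Keep the notation of the second family and put $w=5(k^2+1)\eta$. Then $C'$ becomes the intersection of two quadrics
\[
a^2+b^2=5,\qquad 13b^2-2ab-3a^2=5\eta^2,
\]
and $(-23,1850)$ becomes $(a,b,\eta)=(101,62,37)/53$. Write $L=K(\eta)=\Q(C')$, $\sigma=a/b=s/3$ and $\rho=\eta/b$. Then
\[
5\rho^2=13-2\sigma-3\sigma^2,\qquad m=\sigma-\frac1\sigma,\qquad t=\frac{m^2-1}{2(9-4m^2)} .
\]
With $h=(\sigma-2)(\sigma+1)(2\sigma+1)$, substitution shows that $Y_5^2=\mathscr D_t(x_5)$ for
\[
x_5=\frac{(\sigma^2-\sigma-1)\,p(\sigma)}{5\rho^2h^2(\sigma+2)},\qquad
Y_5=\frac{(\sigma^2-\sigma-1)^2\,\Gamma(\sigma)}{10\rho^3h^3(\sigma+2)^2(2\sigma-1)},
\]
where
\[
\begin{aligned}
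p(\sigma)={}&3^{-7}P_7(3\sigma)=2\sigma^7+7\sigma^6-6\sigma^5-43\sigma^4-21\sigma^3+64\sigma^2+62\sigma+14,\\
\Gamma(\sigma)={}&2\sigma^{11}+15\sigma^{10}+26\sigma^9-41\sigma^8-144\sigma^7-98\sigma^6\\
&-44\sigma^5+98\sigma^4+512\sigma^3+428\sigma^2+108\sigma-2 .
\end{aligned}
\]

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $M_1,M_2$ be the symmetric matrices of the two homogenised quadrics. Then $\det(xM_1+M_2)=25x(x^2+10x-40)$ is a cubic
with distinct roots, so the intersection is smooth of genus one. The Jacobian of such an intersection is that of
$y^2=\det(xM_1+M_2)$ \cite{AKM}. Here it is
\[
J:\ y^2=x(x^2+10x-40),
\]
and $x\mapsto x-3$ gives the stated model. The discriminant is $2^{12}\cdot5^3\cdot13$. Tate's algorithm gives the types
$I_2^*$, $III$, $I_1$ at $2,5,13$, so the conductor is $2^6\cdot5^2\cdot13=20800$.

Let $J'$ be the $2$-isogenous curve $y^2=x(x^2-20x+260)$. By descent via $2$-isogeny \cite[X.4.9]{AEC},
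$2^{2+\rank J(\Q)}=|A|\,|A'|$, where $A\subseteq\langle-1,2,5\rangle$ and $A'\subseteq\langle2,5,13\rangle$ are the images
of $J(\Q)$ and $J'(\Q)$ under $x$ modulo squares. The points $(-1,7)$ and $(10,40)$ of $J$ give $-1,10\in A$. The points
$(0,0)$ and $(10,40)$ of $J'$ give $65,10\in A'$. On the other hand $2\notin A$ and $5\notin A'$, because the conics
$(x+5)^2-65=2z^2$ and $(x-10)^2+160=5z^2$ have no points over $\Q_{13}$ and $\Q_5$ respectively. So $|A|=|A'|=4$, and the
rank is $2$.

The field $L$ has degree $16$ over $\Q(t)$, and $(a,b,\eta)=(1,2,3)$ is a simple pole of $t$. By Lemma~\ref{lem:tors},
$E(L)_{\rm tors}=\langle P\rangle$, so $(x_5,Y_5)$ has infinite order. The automorphism $\eta\mapsto-\eta$ negates this
point and fixes the other four. Hence the five points are independent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
We specialise as in \cite{DP}. The elliptic curve $C'$ has positive rank and good reduction at $29$, so infinitely many of
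its rational points are congruent to $(101,62,37)/53$ modulo $29$. At these points $(a,b)\equiv(3,5)$ and $t\equiv2$. The
cubic $\mathscr D_2(x)=4x^3-7x^2+4x+4$ has no root modulo $29$, so the fibres have no rational point of order $2$. Mazur's
theorem \cite{M} allows only $\Z/5\Z$ and $\Z/10\Z$ when there is a point of order $5$, so their torsion is $\Z/5\Z$. The
$j$-invariant is a non-constant function on $C'$, and so takes each value finitely often. By Silverman's theorem
\cite{Sil}, specialisation is then injective on $E(L)$ at all but finitely many rational points of $C'$.
\end{proof}

\subsection*{The exact rank}
The results of \cite{DP} are now proved. To go further we repeat the descent over $L$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Since $\#J(\F_3)=6$, no curve isogenous to $J$ has a rational point of order $5$, and Lemma~\ref{lem:desc} applies. At
$t=\tau$ the norms of $n^2,v^2,m^2$ are $5^4/11$, $-5^5/11$, $-5$, so as before $K$ has only one node. It has a real point
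with $v<0$, where $5\eta^2=25-8v-2n>0$. Hence $\varepsilon(L)=0$. The part of $S(L)$ fixed by $\eta\mapsto-\eta$ comes from
$S(K)$ by taking norms, so it has dimension at most $5$. It remains to show that the anti-invariant part $S^-$ has dimension
at most $1$.

At the poles $\pm(1,2)$, $\pm(2,-1)$, $\pm(2,1)$, $\pm(1,-2)$ of $t$ we have $5\eta^2=45,5,-3,53$, so four of them split in
$L$. The zeros of $t$ form two places $m=\pm1$. Their residue field $\Q[a]/(a^4-5a^2+5)$ is unramified at $89$. At $m=-1$
the value $5\eta^2=25\pm6\sqrt5$ has norm $5\cdot89$, so this place does not split. Thus the anti-invariant divisors modulo
$5$ supported on the cusps form a space $V$ of dimension at most $5$.

The map $\psi=\bigl(-\eta^2,\ \eta((\eta^2+3)\sigma+1)\bigr)$ from $C'$ to $J$ turns $\eta\mapsto-\eta$ into negation.
Summing $\psi$ over a divisor defines a map $V\to J(\Q)/5J(\Q)$ that kills the divisors of functions. We claim that its
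rank is at least $2$. With $U=(-1,7)$ and $W=(4,8)$ we have $\psi(2,-1,-1)=U$ and $\psi(1,2,3)=(-9,21)=U\pm2W$, so it
suffices to show that $U,W$ are independent modulo $5J(\Q_5)$. Let $J_0\supset J_1\supset J_2=5J_1$ be the usual filtration
of $J(\Q_5)$, whose successive indices are $2,5,5$. Then $W\in J_0\setminus J_1$, and $U+W\in J_1\setminus J_2$ since
$x(U+W)=-324/25$. Also $5W\in J_2$, because $x(2W)=49/4$ and $x(3W)=(178/33)^2$ agree modulo $25$, while the
$y$-coordinates are opposite units modulo $5$. So $5J_0=J_2$, and $U,W$ form a basis of $J_0/5J_0$. This proves the claim.

The kernel therefore has dimension at most $3$. The functions
\[
g_1=\frac{\sigma+3+\rho}{\sigma+3-\rho},\qquad g_2=\frac{\sigma-1+\rho}{\sigma-1-\rho},\qquad
g_3=\frac{5-\sigma+3\rho}{5-\sigma-3\rho}
\]
have numerators whose norms to $\Q(\sigma)$ are $8/5$ times $(\sigma+2)^2$, $\sigma^2-\sigma-1$ and $(2\sigma-1)^2$. So
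their divisors are nonzero elements of $V$ with disjoint supports, and they span the kernel. A class whose divisor is
divisible by $5$ is constant, as $J(\Q)[5]=0$, and is trivial if it is also anti-invariant. Hence
$S^-\subseteq\langle g_1,g_2,g_3\rangle$.

Finally we apply the argument for \eqref{eq:test} to two points of the conic in $(\sigma,\rho)$ over $\F_{\ell^2}$. Both
lift by Hensel's lemma, since $\rho$ and $dt/d\sigma$ are nonzero there. The last two columns are norms to $\F_\ell$.
\[
\begin{array}{cccccc}
\toprule
\ell & \sigma & \rho & t & \mathrm N(g_1) & \mathrm N(g_2)\\
\midrule
11 & \sigma^2+2\sigma=1 & 3\sigma+9 & -1 & 4 & 6\\
31 & \sigma^2+5\sigma=1 & 9\sigma+13 & 6 & 28 & 21\\
\bottomrule
\end{array}
\]
Modulo fifth powers these norms are $2^2,2^4$ and $2^4,2$. If $g_1^ig_2^j\in S^-$, then $2i+4j\equiv4i+j\equiv0\pmod5$, so
$i\equiv j\equiv0$. Thus $\dim S^-\le1$ and $\rank E(L)\le5$.
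\end{proof}

\section{Comparison}

The curves, the points $x_1,\dots,x_5$ and the square roots for the first family come from \cite{DP}, where the passage
from $x_3$ to $x_4$ is credited to an idea of Jaswal. We have also kept their eigenspace argument and their specialisation
modulo $29$. Inequality \eqref{eq:dec} is the analogue for $S$ of their decomposition of the rank into twists.

The main difference is the way each piece is bounded. In \cite{DP} each twist gives an elliptic surface. The bound then uses
specialisation of its N\'eron--Severi group, the cycle class map, the trace formula and the functional equation, together
with point counts on all fibres over fields as large as $\F_{31^4}$. Here these are replaced by Lemma~\ref{lem:desc} and at
most two congruences for each piece. In the lower bounds, Lemma~\ref{lem:tors} replaces the three specialisations and six
point counts that determined the torsion, and the point $R$ accounts for the polynomial $P_9$.

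The descent itself is classical. Fisher \cite{F} describes the Selmer groups of $\varphi$ and $\hat\varphi$ over $\Q$ through
the primes dividing $t$ and $t^2-11t-1$, and Lemma~\ref{lem:desc} is a function field version of that description. Gillibert
and Levin \cite{GL} use descent to obtain rank bounds for elliptic surfaces that depend on the constant field. Their main
theorem assumes a transitive Galois action on the nonzero $p$-torsion, which fails here for $p=5$. In a descent by
$2$-isogeny, Zywina \cite{Z} removes the constant classes by means of a place with trivial local image, as we do for $S^G$.

\section{Computations and use of AI}

No step relies on software. The longest calculations are the two polynomial identities showing that $x_2$ in
Theorem~\ref{thm:A} and $x_5$ give points of $E$, and all their terms are displayed above. This note was written by Claude
(Anthropic), an AI system, without the use of computer algebra.

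\end{document}
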